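\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ev}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Fix}{\textsc{Fix}}

\title{\bf Subquadratic Time below the Sharp Threshold\\ of the Distributed Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ bad events has probability at most $p$ and shares variables with at most $d$ others. The distributed Lov\'asz Local Lemma (LLL) asks for an assignment that avoids all of them. Its complexity has a sharp threshold at $p=2^{-d}$. Brandt, Maus and Uitto [PODC'19] solved the problem for $p<2^{-d}$ in $O(d^2+\log^* n)$ deterministic rounds if every variable affects at most three events. Brandt, Grunau and Rozho\v{n} [PODC'20] obtained the same bound without this restriction.

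We improve both results under the same criterion $p<2^{-d}$. Our main theorem is a deterministic algorithm for arbitrary instances that takes $O(d^{3/2}\log^3 d+\log^* n)$ rounds. If every variable affects at most $r$ events, then $O(r^2d\log d+\log^* n)$ rounds suffice, which is nearly linear in $d$ for every constant $r$.

We also show that the dependence on $d$ can disappear altogether. For $r=2$ and $p\le(2+\varepsilon)^{-d}$, the problem can be solved in $O(\log^* n+\log^* b)$ rounds, where $b$ is the length of a node's input. The same holds for unrestricted $r$ if $p\le d^{-Cd}$ for a suitable constant $C$.
\end{abstract}

\section{Introduction}

Consider finitely many independent random variables and a collection of bad events that are determined by them. Assume that every event has probability at most $p$ and shares variables with at most $d$ other events. The Lov\'asz Local Lemma \cite{EL75} guarantees an assignment that avoids all events whenever $ep(d+1)\le1$. Moser and Tardos \cite{MT10} showed how to find one efficiently. Since the hypothesis is local, it is natural to ask how locally such an assignment can be computed.

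\paragraph{Distributed LLL.}
The \emph{dependency graph} $G$ has a node $v$ for each of the $n$ events $\ev_v$, and two nodes are adjacent if their events share a variable. We work in the \textsf{LOCAL} model on $G$: rounds are synchronous, messages and local computation are unbounded, and nodes have unique $O(\log n)$-bit identifiers. Variables have unique names and finite ranges, and we discard values of probability zero. A node knows its event and the distributions of its variables. It must output values for these variables that avoid its event and agree with its neighbors. Global parameters, such as $n$ and the degree bound $d\ge2$, are known to all nodes.

The \emph{scope} of a variable is the set of nodes whose events depend on it. Every scope is a clique of $G$. The \emph{rank} of an instance is the largest size of a scope.

\paragraph{Criteria vs.\ Time.}
At $p=2^{-d}$ the LLL contains sinkless orientation, so it needs $\Omega(\log_d\log n)$ randomized and $\Omega(\log_d n)$ deterministic rounds \cite{BFH16,CKP19}. Under every criterion it needs $\Omega(\log^* n)$ rounds \cite{CPS17}. Brandt, Maus and Uitto \cite{BMU19} discovered that the latter bound is attained on bounded-degree graphs as soon as $p<2^{-d}$. They gave deterministic algorithms with $O(d+\log^* n)$ rounds for rank $2$ and $O(d^2+\log^* n)$ rounds for rank $3$, and conjectured that the second bound holds for every rank. Brandt, Grunau and Rozho\v{n} \cite{BGR20} proved this conjecture.

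To our knowledge, $O(d^2+\log^* n)$ has remained the best bound of the form $f(d)+O(\log^* n)$, even for rank $3$. The quadratic term arises because the algorithms step through the classes of a distance-$2$ coloring. Such a coloring may need $\Omega(d^2)$ colors, so faster coloring algorithms do not help. This leads to our central question.
\begin{quote}\itshape
How much of the dependence on $d$ is necessary below the threshold?
\end{quote}

\paragraph{Our Contributions.}
We first show that every constant rank is, up to a logarithmic factor, as cheap as rank $2$.

\begin{theorem}\label{thm:rank}
LLL instances of rank at most $r$ with $p<2^{-d}$ can be solved deterministically in $O(r^2d\log d+\log^* n)$ rounds.
\end{theorem}

For the rank-$3$ instances of \cite{BMU19}, this replaces $d^2$ by $d\log d$. In general the rank can be as large as $d+1$, and an event can depend on exponentially many variables with different scopes. Our main result covers all such instances.

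\begin{theorem}\label{thm:main}
Every LLL instance with $p<2^{-d}$ can be solved deterministically in $O(d^{3/2}\log^3 d+\log^* n)$ rounds.
\end{theorem}

The hypotheses of Theorem~\ref{thm:main} are exactly those of \cite{BGR20}. In particular, nothing is assumed about the number of variables or the size of their ranges.

\paragraph{Beyond Bounded Degree.}
Our last results remove the dependence on $d$. The price is some slack in the criterion and a very mild dependence on the input length. The input of a node consists of the names, ranges and distributions of its variables, and the set of assignments for which its event occurs. We say that an instance has \emph{$b$-bit inputs} if, under an encoding known to all nodes, each input is described by a string of at most $b$ bits.

\begin{theorem}\label{thm:free}
Fix an integer $r\ge2$ and $\varepsilon>0$. Consider LLL instances of rank at most $r$ with $b$-bit inputs in which every event depends on at most $a$ variables. If $p\le(r+\varepsilon)^{-a}$, then they can be solved deterministically in $O(\log^* n+\log^* b)$ rounds. The hidden constant depends only on $r$ and $\varepsilon$.
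\end{theorem}

\begin{corollary}\label{cor:free}
LLL instances with $b$-bit inputs can be solved deterministically in $O(\log^* n+\log^* b)$ rounds, regardless of $d$, in each of the following cases:
\begin{enumerate}
\item[(a)] the rank is at most $2$ and $p\le(2+\varepsilon)^{-d}$ for a constant $\varepsilon>0$;
\item[(b)] the rank is arbitrary and $p\le(8(d+1)^2)^{-(d+1)}$.
\end{enumerate}
\end{corollary}

This is $O(\log^* n)$ even for inputs of length doubly exponential in $n$. By the $\Omega(\log_d n)$ lower bound, the base $2$ in (a) is optimal. Thus, for rank $2$, the drop to $O(\log^* n)$ rounds at base $2$ also occurs for growing degrees such as $d=\log n$.

\paragraph{Applications.}
The rank-$3$ orientation and splitting problems treated in \cite{BMU19} inherit the bound of Theorem~\ref{thm:rank}. Moreover, the schedules behind Theorems~\ref{thm:rank} and~\ref{thm:main} do not use any probabilities. They parallelize every sequential process that can handle a family of cliques in arbitrary order, provided that each step reads and writes only at the nodes of one clique.

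\paragraph{Techniques and Generalization.}
For Theorems~\ref{thm:rank} and~\ref{thm:main} we keep the sequential process of \cite{BMU19,BGR20} and change its schedule. Instead of waiting until its whole neighborhood is free, a node looks for a time slot in which \emph{half} of its remaining scopes are free. It finds one by trying slots along a polynomial, a device taken from the coloring algorithms of Barenboim, Elkin and Goldenberg \cite{BEG18} and Maus \cite{Maus21}.

For large rank we group the scopes into quasi-polynomially many dense sets per node, using the container method of Kleitman and Winston \cite{KW82}. The key new step distributes the large dense sets among the nodes so that few nodes compete for any given event.

Theorem~\ref{thm:free} has two ingredients. The first extends the instance simplification of Fraigniaud, Heinrich and Kosowski \cite{FHK16} from pairwise conflicts to general events. The second lets a node release its variables in a constant number of batches at almost no loss. Its proof is a variant of correlation rounding \cite{Mon08,RT12}, which has also been used for parallel sampling \cite{AGR24}. In our setting the values are chosen by an adaptive opponent.

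We do not prove a lower bound in terms of $d$ for the LLL itself. We leave open whether the exponent $3/2$ can be lowered, and whether Corollary~\ref{cor:free}(a) holds for every rank.

\begin{remark}
For constant rank, Theorem~\ref{thm:rank} is optimal up to the factor $\log d$ among algorithms that follow a schedule in the sense of Definition~\ref{def:schedule}. Take a $d$-regular graph of girth at least $6$ with one variable per edge. Balls of radius $2$ induce trees, so each slot covers fewer than $n$ of the $nd/2$ edges.
\end{remark}

\paragraph{Related Work.}
Under polynomial criteria, randomized algorithms were given in \cite{MT10,CPS17,FG17,GHK18,Dav23}. Very recently, Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGHMN26} reached $\poly(\log\log n)$ rounds for all degrees. That bound was previously known for $p\le 2^{-Cd}$ with a large constant $C$ \cite{GHK18,RG20,Dav23}. Deterministically, network decompositions give $\poly(\log n)$ rounds \cite{RG20,GG24}. Theorems~\ref{thm:rank} and~\ref{thm:main} are therefore of interest when $d$ grows slowly with $n$, while Theorem~\ref{thm:free} has no such limitation.

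Criteria of the shape $pr^a<1$ appear in \cite{BMU19} and in Bernshteyn's continuous LLL \cite{Ber23}. The algorithms there fix the variables of an event one after another, so their running times grow with $a$.

\section{Warm-up: When Variables Affect Few Events}\label{sec:warm}

We write $N[v]$ for the closed neighborhood of $v$, and we set $D=d+1$.

We start with the invariant of \cite{BMU19}. Every node $v$ stores a number $\varphi_{vu}\ge0$ for each neighbor $u$, initially equal to $1$. After some variables have been fixed, \emph{property $P^*$} holds if
\[
\varphi_{vu}+\varphi_{uv}\le2\ \text{ for all edges }\{u,v\},\qquad
\Pr[\ev_v\mid\text{fixed values}]\le p\prod_{u}\varphi_{vu}\ \text{ for all }v .
\]
The following lemma is due to \cite{BMU19} for rank $3$ and to \cite{BGR20} in general. Appendix~\ref{app} contains a short proof for completeness.

\begin{lemma}[Variable Fixing Lemma]\label{lem:fix}
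Suppose that $P^*$ holds, and let $X$ be an unfixed variable with scope $C$. Then one can fix $X$ and update the numbers $\varphi_{vu}$ with $u,v\in C$ so that $P^*$ still holds. The choice depends only on data held by the nodes of $C$.
\end{lemma}

\begin{definition}[Schedule]\label{def:schedule}
A \emph{job} is a nonempty set $W$ of nodes together with an \emph{owner}, which is a node at distance at most $2$ from every node of $W$. A job is known to its owner and to its nodes. A \emph{schedule of length $T$} gives each job one of $T$ slots, such that jobs with the same slot and different owners are disjoint.
\end{definition}

\begin{lemma}\label{lem:run}
Let $p<2^{-d}$. Given a schedule of length $T$ in which every scope is contained in some job, the LLL can be solved in $O(T)$ rounds.
\end{lemma}
\begin{proof}
We go through the slots in order. In each slot, every owner collects the data from the nodes of its jobs in that slot. It applies Lemma~\ref{lem:fix} successively to all unfixed variables whose scope lies in one of these jobs, and sends the results back. Different owners read and write at disjoint sets of nodes. The outcome is thus that of a sequential execution, and $P^*$ is preserved.

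At the end all variables are fixed, and each event has conditional probability at most $p2^d<1$. Hence no event occurs.
\end{proof}

Once and for all, we compute a coloring in which distinct nodes at distance at most $4$ have different colors. Linial's algorithm \cite{Lin92} colors a graph of maximum degree $\Delta$ with $O(\Delta^2)$ colors in $O(\log^* n)$ rounds. Applied to $G^4$, it uses at most $D^h$ colors for an absolute constant $h$.

\begin{lemma}[Scheduling Lemma]\label{lem:sched}
Suppose that every job has at most $s$ nodes, every owner has at most $k$ jobs, and every node lies in jobs of at most $L$ different owners. Given the above coloring, a schedule of length $T=O((sL+d)\log(2k))$ can be computed in $O(T)$ rounds.
\end{lemma}
\begin{proof}
Choose a prime $q>\max\{4hsL,D\}$ with $q=O(sL+d)$. Since $q^h\ge D^h$, we can map the colors injectively to the monic polynomials of degree $h$ over $\mathbb F_q$. Let $P_c$ be the polynomial of node $c$. Two owners with intersecting jobs are at distance at most $4$, so their polynomials differ.

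The algorithm has $\lfloor\log_2k\rfloor+1$ phases. Each phase uses $q$ fresh slots, which we identify with $\mathbb F_q$. A job is \emph{open} in a phase if it has no slot when the phase begins. We show that every owner schedules at least half of its open jobs in each phase, which proves the lemma.

A phase consists of steps $x=0,\dots,q-1$, each taking $O(1)$ rounds. Initially all owners of open jobs are \emph{undecided}. In step $x$, an undecided owner $c$ \emph{claims} the slot $P_c(x)$, and a decided owner claims the slot it decided on. An open job of an undecided owner $c$ is \emph{blocked} if it meets an open job of another owner who claims $P_c(x)$ in this step. If at most half of the open jobs of $c$ are blocked, then $c$ decides on $P_c(x)$ and gives this slot to all its unblocked open jobs.

The result is a valid schedule. Suppose that jobs $W$ and $W'$ of different owners $c$ and $c'$ receive the same slot in steps $x\ge x'$. Then $c'$ claims that slot in step $x$. As $W$ is not blocked, it is disjoint from $W'$.

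It remains to show that every owner $c$ decides. Fix an open job $W$ of $c$. It meets jobs of at most $sL$ other owners $c'$. While undecided, $c'$ claims $P_c(x)$ in at most $h$ steps, because $P_c-P_{c'}$ has at most $h$ roots. After deciding on a slot $y$, it does so in at most $h$ further steps, because $P_c-y$ has at most $h$ roots. So $W$ is blocked in at most $2hsL<q/2$ steps. If $c$ never decided, more than half of its open jobs would be blocked in every step. Some job would then be blocked in more than $q/2$ steps, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let the jobs be the distinct scopes, each owned by its node of smallest identifier. A job consists of its owner and at most $r-1$ of the owner's neighbors. We may therefore apply Lemma~\ref{lem:sched} with $s=r$, $L=D$ and $k=D^{r-1}$. The schedule has length $O(r^2d\log d)$, and Lemma~\ref{lem:run} completes the proof.
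\end{proof}

\section{An Algorithm for Arbitrary Rank}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:outline} derives it from two lemmas, which are proved in Sections~\ref{sec:cont} and~\ref{sec:own}.

\subsection{Proof Outline}\label{sec:outline}

Lemma~\ref{lem:sched} costs about $sL\log k$ rounds, and for large scopes all three factors can be of order $d$. We first reduce $\log k$ to $O(\log^2d)$ by replacing the scopes with a small family of almost-cliques.

\begin{definition}[Dense set]
A nonempty set $W$ of nodes is \emph{dense} if $|N[v]\cap W|\ge\frac34|W|$ for all $v\in W$.
\end{definition}

Any two nodes $u,v$ of a dense set $W$ satisfy $|N[u]\cap N[v]|\ge|W|/2$. In particular, every node of $W$ can serve as its owner. For the rest of this section, let
\[
k=(D+1)^{1+\lfloor\log_{4/3}D\rfloor},\qquad \Lambda=\lfloor\log_2k\rfloor+1=\Theta(\log^2d).
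\]

\begin{lemma}[Container Lemma]\label{lem:cont}
In $O(1)$ rounds one can compute a family $\cW$ of dense sets such that
\begin{enumerate}
\item every scope is contained in a member of $\cW$,
\item every $W\in\cW$ contains a node $c$ with $W\subseteq N[c]$, and
\item every node lies in at most $k$ members of $\cW$, and it knows them.
\end{enumerate}
\end{lemma}

The second lemma is the main technical ingredient. It says that for large dense sets, a careful choice of owners makes $L$ much smaller than $d$.

\begin{lemma}[Owner Lemma]\label{lem:own}
Let $1\le s\le D$. Consider a family of dense sets of size at least $s$, such that every node lies in at most $k$ of them and knows them. In $O(D^2\Lambda/s+\log^* n)$ rounds one can choose for each set an owner inside it, such that every node lies in sets of at most $64D^2\Lambda/s^2$ different owners.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
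Compute $\cW$ by Lemma~\ref{lem:cont}, and let $s_0=\lceil\sqrt{D\Lambda}\,\rceil$. All members of $\cW$ have size at most $D$. We split $\cW$ into classes by size and schedule each class separately. Every owner will belong to its jobs, so it has at most $k$ of them.

Each set $W$ with $|W|<s_0$ is owned by the node $c\in W$ of smallest identifier with $W\subseteq N[c]$. A node then lies in such sets of at most $D$ owners. Lemma~\ref{lem:sched} gives a schedule of length $O(s_0D\Lambda)$ for this class.

For each $s\in\{s_0,2s_0,4s_0,\dots\}$ with $s\le D$, the sets with $s\le|W|<2s$ form a class. We apply Lemma~\ref{lem:own} to all these classes in parallel, which takes $O(D^2\Lambda/s_0+\log^* n)$ rounds. Lemma~\ref{lem:sched} then gives the class of $s$ a schedule of length
\[
O\Big(\big(2s\cdot 64D^2\Lambda/s^2+d\big)\Lambda\Big)=O(D^2\Lambda^2/s).
\]

We concatenate all schedules. The last bound decreases geometrically in $s$, so the total length is
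\[
O\big(s_0D\Lambda+D^2\Lambda^2/s_0\big)=O\big((D\Lambda)^{3/2}\big)=O(d^{3/2}\log^3d).
\]
Computing the schedules takes the same number of rounds, plus $O(\log^* n)$. Every scope lies in a job, so Lemma~\ref{lem:run} applies.
\end{proof}

\subsection{Proof of the Container Lemma (Lemma~\ref{lem:cont})}\label{sec:cont}

We use the procedure of Kleitman and Winston \cite{KW82}. Let $C$ be a scope, and let $c$ be its node of smallest identifier. Node $c$ starts with $W=N[c]$. As long as $W$ is not dense, it takes the node $v\in W$ of smallest identifier with $|N[v]\cap W|<\frac34|W|$ and proceeds as follows.
\begin{itemize}
\item If $v\in C$, it \emph{records} $v$ and replaces $W$ by $W\cap N[v]$.
\item If $v\notin C$, it replaces $W$ by $W\setminus\{v\}$.
\end{itemize}
Every step shrinks $W$. Since $C$ is a clique, $C\subseteq W\subseteq N[c]$ holds throughout. The procedure therefore ends with a dense set. Let $\cW$ be the family of all resulting sets. It satisfies the first two properties. Each set is computed from the $2$-hop neighborhood of $c$ and can be announced to its nodes in one more round.

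Recording a node shrinks $W$ by a factor of at least $4/3$, so at most $\lfloor\log_{4/3}D\rfloor$ nodes are recorded. The final set is determined by $c$ and the set of recorded nodes, because an examined node lies in $C$ exactly if it is recorded. If a node $u$ belongs to the final set, then $c$ and all recorded nodes lie in $N[u]$. Hence $u$ lies in at most $D(D+1)^{\lfloor\log_{4/3}D\rfloor}\le k$ members of $\cW$. \qed

\subsection{Proof of the Owner Lemma (Lemma~\ref{lem:own})}\label{sec:own}

The idea is to give every owner a \emph{core}, a set of nodes each of which lies in many of the owner's sets. A node can then belong to only few cores. A node outside the core may lie in just one of the owner's sets, but by density it has many neighbors in the core. This can also happen for only few owners.

\paragraph{The conflict graph.}
Let $\Gamma$ join two nodes if some set of the family contains both. Fix a node $u$. There are at most $D^2$ pairs $(w,v)$ with $w\in N[u]$ and $v\in N[w]$, and every $\Gamma$-neighbor $v$ of $u$ occurs in at least $s/2$ of them. So $\Gamma$ has maximum degree at most $2D^2/s$, and a round on $\Gamma$ takes two rounds on $G$. A graph of maximum degree $\Delta$ can be $(\Delta+1)$-colored in $O(\Delta+\log^* n)$ rounds \cite{BEK14}. We use this to color $\Gamma$ with $O(D^2/s)$ colors.

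\paragraph{The algorithm.}
There are $\Lambda$ phases, with parameters $\kappa=k,\,k/2,\,k/4,\dots$ At the start of a phase, every node lies in at most $\kappa$ unowned sets. In the phase we go through the colors of $\Gamma$, spending $O(1)$ rounds on each.

When it is the turn of node $c$, let $m$ be the number of unowned sets that contain $c$. If $m\le\kappa/2$, then $c$ does nothing. Otherwise $c$ lets $\cF$ be the family of these $m$ sets and sets $R=N[c]$. It then applies the following rules until neither is applicable.
\begin{enumerate}
\item Delete from $R$ a node that lies in fewer than $ms/(8D)$ members of $\cF$.
\item Delete from $\cF$ a set $W$ with $|W\cap R|<|W|/2$.
\end{enumerate}
Finally, $c$ becomes the owner of the sets that remain in $\cF$. We call the final set $R$ its \emph{core} in this phase. Nodes of the same color lie in no common set, so their actions do not interfere.

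\paragraph{Every set gets an owner.}
Whenever Rule~1 deletes a node, charge one unit to each current member of $\cF$ that contains it. Rule~1 is applied at most $D$ times, so the total charge is at most $ms/8$. Each $W\in\cF$ is dense and contains $c$, so initially $|W\cap R|\ge\frac34|W|$. If Rule~2 deletes $W$, then $W$ has been charged more than $|W|/4\ge s/4$. Hence at most $m/2$ sets are deleted.

After its turn, $c$ thus lies in at most $m/2\le\kappa/2$ unowned sets, as required for the next phase. After the last phase, every node lies in at most $k/2^\Lambda<1$ unowned sets.

\paragraph{Every node sees few owners.}
Fix a phase. Suppose that a node $w$ lies in the core of $c$. Since Rule~1 is not applicable, $c$ takes at least $ms/(8D)>\kappa s/(16D)$ sets that contain $w$. At most $\kappa$ such sets were available, and each is taken only once. So $w$ lies in at most $16D/s$ cores.

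Now suppose that a node $u$ lies in a set $W$ taken in this phase by an owner with core $R$. Since $W$ is dense and Rule~2 is not applicable,
\[
|N[u]\cap R|\ \ge\ |N[u]\cap W|+|W\cap R|-|W|\ \ge\ |W|/4\ \ge\ s/4 .
\]
The nodes of $N[u]$ have at most $16D^2/s$ core memberships in total. Hence there are at most $64D^2/s^2$ such owners. Summing over the $\Lambda$ phases gives the claimed bound. The running time is $O(D^2\Lambda/s+\log^* n)$. \qed

\section{Algorithms with No Dependence on the Degree}\label{sec:free}

We now prove Theorem~\ref{thm:free} and Corollary~\ref{cor:free}. Section~\ref{sec:veto} handles the stronger criterion $p\le(8r^2)^{-a}$. Section~\ref{sec:bet} introduces the game that lowers the base from $8r^2$ to $r+\varepsilon$, and Section~\ref{sec:freeproof} combines the two. Events without variables never occur, and we ignore them. We write $[\ell]=\{1,\dots,\ell\}$.

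\subsection{Lists and Vetoes}\label{sec:veto}

Let $\ev$ be an event of probability at most $p$ that depends on $m$ variables. Replace each variable by a \emph{list} of $\ell$ independent copies. A vector in $[\ell]^m$ selects one copy from each list, and it is \emph{bad} if these copies make $\ev$ occur.

Let $\tau\ge1$ be an integer and let $\theta>0$. The lists are \emph{$(\tau,\theta)$-good} if one can \emph{veto} fewer than $\tau$ positions in each list so that fewer than $\theta$ bad vectors avoid all vetoed positions.

\begin{lemma}\label{lem:veto}
The lists fail to be $(\tau,\theta)$-good with probability at most $(\ell^mp/\theta)^\tau$.
\end{lemma}
\begin{proof}
Call two vectors \emph{disjoint} if they differ in every coordinate. Let $Z$ be the number of sequences of $\tau$ pairwise disjoint bad vectors. Disjoint vectors select independent copies, so $\E Z\le(\ell^mp)^\tau$.

Suppose that the lists are not good. Given fewer than $\tau$ pairwise disjoint bad vectors, veto all their positions. At least $\theta$ bad vectors remain, and each of them extends the sequence. Hence $Z\ge\theta^\tau$, and Markov's inequality gives the claim.
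\end{proof}

The next proof follows the simplification scheme of \cite{FHK16}.

\begin{lemma}\label{lem:amp}
Let $r\ge2$. Consider instances of rank at most $r$ with $b$-bit inputs and at most $a$ variables per event. If $p\le(8r^2)^{-a}$, they can be solved deterministically in $O(1+\log^* b)$ rounds, with an absolute hidden constant.
\end{lemma}
\begin{proof}
Let $y_0=2$, $y_{i+1}=2^{y_i}$ and $p_i=(4r^2y_i)^{-a}$. We define instances $\Pi_0,\Pi_1,\dots$ with the same scopes, where $\Pi_0$ is the given instance and the events of $\Pi_i$ have probability at most $p_i$.

To obtain $\Pi_{i+1}$, replace each variable of $\Pi_i$ by a list of $ry_i$ copies, regarded as one variable. The new event at $v$ is that its lists are not $(y_i,1)$-good. By Lemma~\ref{lem:veto}, its probability is at most
\[
\big((ry_i)^ap_i\big)^{y_i}=(4r)^{-ay_i}\le p_{i+1},
\]
because $(4r)^y\ge4r^2\,2^y$ for $y\ge2$. A node's input in $\Pi_{i+1}$ is a function of its input in $\Pi_i$.

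A solution of $\Pi_{i+1}$ yields a solution of $\Pi_i$ in one round. Every node announces vetoes that leave it no bad vector. Each list loses at most $r(y_i-1)<ry_i$ positions, and its variable takes the value at the first remaining position.

For some $J=O(1+\log^* b)$ we have $p_J\le2^{-(b+1)}$. We claim that $\Pi_J$ can be solved without communication. There are fewer than $2^{b+1}$ legal inputs of a node in $\Pi_0$. Build a table with one entry for each pair of a variable name and a distribution that occurs in some legal input. Fill the entries independently, each with a sample of the corresponding variable of $\Pi_J$. For each legal input, the corresponding event of $\Pi_J$ occurs with probability at most $p_J$. By a union bound, some table avoids all these events. All nodes compute the same such table and read off their values.

Going back from $\Pi_J$ to $\Pi_0$ takes $J$ rounds.
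\end{proof}

\subsection{A Betting Game}\label{sec:bet}

Let $I$ be a finite set of coordinates, and let $F\colon[\ell]^I\to\mathbb R_{\ge0}$ have average $\bar F$. The \emph{betting game} has $K$ moves. In each move, the player selects a possibly empty set $S$ of coordinates that were not selected before, and announces a distribution $Q_j$ on $[\ell]$ for each $j\in S$. The opponent then chooses the values $x_j$ for $j\in S$. In the last move, all remaining coordinates must be selected.

\begin{lemma}[Betting Lemma]\label{lem:bet}
For all $\ell\ge2$ and $\eta\in(0,1)$ there is a number $K$ such that, for every $I$ and $F$, the player has a deterministic strategy that guarantees
\[
F(x)\le e^{\eta|I|}\,\bar F\prod_{j\in I}\ell\,Q_j(x_j).
\]
\end{lemma}
\begin{proof}
Let $m=|I|$ and $\delta=\eta/(3\ell)$. Choose $K$ so large that
\begin{equation}\label{eq:K}
\ln(1/\delta)\cdot\frac{1+\ln\ell+2/\delta^2}{\ln K}\le\frac\eta3 .
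\end{equation}
The case $\bar F=0$ is trivial. If $m\le K$, the player selects one coordinate per move and announces its conditional marginal under the distribution proportional to $F$. This gives $F(x)=\bar F\prod_j\ell Q_j(x_j)$ whenever $F(x)>0$.

So let $m>K$. Replacing $F$ by $F+\eta\bar F/3$ increases the average by a factor of at most $e^{\eta m/3}$. We may thus assume $F>0$ and aim for the factor $e^{2\eta m/3}$. Restrict the player to distributions whose entries are all at least $\delta/(1+\ell\delta)$. Let the \emph{cost} of a play be $\ln F(x)-\sum_j\ln Q_j(x_j)$, and let $V$ be the smallest cost that the player can guarantee. We must show that
\begin{equation}\label{eq:goal}
V\le\ln(\ell^m\bar F)+2\eta m/3 .
\end{equation}

\emph{A randomized opponent.}
The value of a position is the smallest remaining cost that the player can guarantee from it. Fix a position and a set $S$. The quantity $-\sum_{j\in S}\ln Q_j(x_j)$, plus the value of the next position, is continuous and convex in $(Q_j)_{j\in S}$. By the minimax theorem there is a distribution of $(x_j)_{j\in S}$ under which its expectation is at least the current value, whatever the $Q_j$ are. Let the opponent always sample from this distribution.

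Let the player draw a uniformly random order $j_1,\dots,j_m$ of $I$. She cuts it into $K$ consecutive blocks of fixed sizes, each at most $2m/K$, and selects one block per move. Let $X\in[\ell]^I$ be the outcome. Its joint distribution with the order does not depend on the $Q_j$. For all announcements that depend only on the earlier moves, we therefore have
\begin{equation}\label{eq:V}
V\le\E\ln F(X)+\E\sum_{j}-\ln Q_j(X_j).
\end{equation}

Let $\cH_i=(j_1,X_{j_1},\dots,j_i,X_{j_i})$. Let $P^i$ be the distribution of $X$ given $\cH_i$, and let $M^i_j\in\mathbb R^\ell$ be its marginal on coordinate $j$. Let $i^*$ be the number of positions in the blocks before the block of position $i$. We use the announcements
\[
Q_{j_i}(x)=\frac{M^{i^*}_{j_i}(x)+\delta}{1+\ell\delta}.
\]

\emph{Up-to-date marginals cost at most the entropy.}
Since $\cH_m$ determines $X$, the chain rule gives $H(X)=\sum_i\E\,\KL(P^i\|P^{i-1})$, where $H$ denotes entropy in nats. The distribution $P^i$ is supported on the points whose coordinate $j_i$ equals $X_{j_i}$. Hence $\KL(P^i\|P^{i-1})\ge-\ln M^{i-1}_{j_i}(X_{j_i})$, and
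\begin{equation}\label{eq:fine}
\E\sum_i-\ln M^{i-1}_{j_i}(X_{j_i})\le H(X).
\end{equation}

\emph{Few marginals are out of date.}
Let $A_i=\{j\in I:\|M_j^{i-1}-M_j^{i^*}\|_2>\delta\}$, a set that is determined by $\cH_{i-1}$. For fixed $j$, the vectors $M^i_j$ form a martingale in the unit ball. Its increments are orthogonal, and their expected squared norms sum to at most $1$. Each increment contributes to at most $2m/K$ of the differences $M_j^{i-1}-M_j^{i^*}$. By Markov's inequality,
\begin{equation}\label{eq:stale}
\sum_i\E|A_i|\le\frac{2m^2}{K\delta^2}.
\end{equation}

\emph{The next coordinate is rarely out of date.}
The opponent's values may reveal information about the order, but not much. Let $\beta_i$ be the divergence of the distribution of $j_i$ given $\cH_{i-1}$ from the uniform distribution on $I$. We have
\[
m\ln m-m\le\ln m!\le H(\cH_m)\le\sum_iH(j_i\mid\cH_{i-1})+m\ln\ell,
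\]
and so $\sum_i\E\beta_i\le m(1+\ln\ell)$. Apply the standard inequality $\E_Pg\le\KL(P\|U)+\ln\E_Ue^g$ with $U$ uniform on $I$ and $g=\ln K\cdot\mathbf 1_{A_i}$. This gives
\[
\ln K\cdot\Pr[j_i\in A_i\mid\cH_{i-1}]\le\beta_i+K|A_i|/m .
\]
Together with \eqref{eq:stale}, we obtain
\begin{equation}\label{eq:rare}
\sum_i\Pr[j_i\in A_i]\le m\cdot\frac{1+\ln\ell+2/\delta^2}{\ln K}.
\end{equation}

\emph{Conclusion.}
If $j_i\notin A_i$, then $Q_{j_i}\ge M^{i-1}_{j_i}/(1+\ell\delta)$ entrywise. In every case, $Q_{j_i}\ge\delta M^{i-1}_{j_i}/(1+\ell\delta)$. By \eqref{eq:fine}, \eqref{eq:rare} and \eqref{eq:K},
\[
\E\sum_j-\ln Q_j(X_j)\le H(X)+m\ell\delta+\eta m/3=H(X)+2\eta m/3 .
\]
Jensen's inequality gives $H(X)+\E\ln F(X)\le\ln\sum_xF(x)=\ln(\ell^m\bar F)$. Substituting into \eqref{eq:V} proves \eqref{eq:goal}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:free} and Corollary~\ref{cor:free}}\label{sec:freeproof}

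\begin{proof}[Proof of Theorem~\ref{thm:free}]
Set $p=(r+\varepsilon)^{-a}$, and choose $\eta\in(0,1)$ with $re^{4\eta}<r+\varepsilon$. Define the constants
\[
\tau=\lceil\ln(8r^2)/\eta\rceil,\qquad \ell=\lceil r\tau/\eta\rceil,\qquad \ell'=\ell+r\tau\le e^\eta\ell .
\]

\emph{Step 1: ranges of constant size.}
Replace each variable by a list of $\ell'$ copies. For a node with $m$ variables, let $\theta=e^{\eta a}p(\ell')^m$. By Lemma~\ref{lem:veto}, its lists fail to be $(\tau,\theta)$-good with probability at most $e^{-\eta a\tau}\le(8r^2)^{-a}$. These failure events form an instance with the same scopes, and the original strings describe its inputs. Lemma~\ref{lem:amp} thus finds lists that are good for all nodes, in $O(1+\log^* b)$ rounds.

The nodes announce their vetoes. Each list retains at least $\ell$ positions, and we replace its variable by a uniform choice among the first $\ell$ of them. Every event now has probability at most $\theta/\ell^m\le e^{2\eta a}p$.

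\emph{Step 2: scopes with distinct colors.}
We use the weighted version \cite{KS18} of Kuhn's defective coloring \cite{Kuhn09}. For a constant $\gamma\in(0,1/e)$ and positive edge weights, it computes in $O(\log^* n)$ rounds a coloring with $\chi=O(\gamma^{-2})$ colors, such that at every node the monochromatic edges carry at most a $\gamma$-fraction of the incident weight.

Weight each edge by the number of variables that its endpoints share, and take $\gamma=\eta/(r\ln\ell)<1/e$. A node \emph{drops} a variable if another node of the scope has the same color. The incident weight at a node is at most $ra$, so it drops at most $\eta a/\ln\ell$ variables. It replaces its event by the event that the old one occurs for \emph{some} values of the dropped variables. This multiplies the probability by at most $\ell^{\eta a/\ln\ell}=e^{\eta a}$.

It suffices to avoid the new events, which have probability at most $e^{3\eta a}p$. The nodes of each new scope have distinct colors. Nodes that dropped a variable are simply told its final value.

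\emph{Step 3: nested games.}
Take $K$ from Lemma~\ref{lem:bet} for $\ell$ and $\eta$. We define a recursive procedure $\Fix(g,\cX)$ that fixes exactly the variables in $\cX$, and we call it with $g=1$ and the set of all variables.

If $g\le\chi$, every node of color $g$ starts a betting game whose coordinates are its variables in $\cX$. Its function $F$ is the probability of its event, conditioned on the values fixed so far and on the values of these coordinates. For $t=1,\dots,K$, these nodes make their $t$-th move according to Lemma~\ref{lem:bet}, and we call $\Fix(g+1,\cX_t)$. Here $\cX_t$ is the set of variables selected in move $t$. Variables of $\cX$ whose scope has no node of color $g$ are added to $\cX_1$. The values fixed by this call are the opponent's reply. Since a scope contains at most one node of color $g$, the sets $\cX_t$ partition $\cX$.

If $g=\chi+1$, then for each $X\in\cX$, every node $v$ in the scope of $X$ has announced a distribution $Q_{v,X}$. We fix $X$ to a value $x$ that minimizes $\sum_vQ_{v,X}(x)$. This sum is at most $r/\ell$, so $\ell Q_{v,X}(x)\le r$ for all these nodes $v$.

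There are $O(K^\chi)=O(1)$ calls, and each takes $O(1)$ rounds apart from its recursive calls. While a node $v$ plays a game on a set $I$, no variable of $v$ outside $I$ is fixed. By Lemma~\ref{lem:bet}, the game multiplies the conditional probability of its event by at most $(re^\eta)^{|I|}$. Each variable of $v$ occurs in exactly one of its games. The final conditional probability is therefore at most
\[
e^{3\eta a}p\,(re^\eta)^a=\Big(\frac{re^{4\eta}}{r+\varepsilon}\Big)^a<1,
\]
so no event occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
For (a), isolated nodes solve their events alone. Every other node attaches the variables that affect only itself to one of its edges. We merge the variables on each edge into one, and apply Theorem~\ref{thm:free} with $r=2$ and $a=d$.

For (b), assign each variable to the node of smallest identifier in its scope, and merge all variables assigned to the same node. Each event now depends on at most $d+1$ variables, and each variable affects at most $d+1$ events. A round on the new dependency graph takes two rounds on $G$. We apply Lemma~\ref{lem:amp} with $a=r=d+1$.

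In both cases, merged variables are named by the identifiers of their edge or node. A node's new input is determined by the inputs and identifiers within distance $2$. It can thus be described with $\poly(n,b)$ bits, which gives $O(\log^* n+\log^* b)$ rounds.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGR24} N.~Anari, R.~Gao, A.~Rubinstein. Parallel sampling via counting. \emph{STOC}, 2024.
\bibitem{BEG18} L.~Barenboim, M.~Elkin, U.~Goldenberg. Locally-iterative distributed $(\Delta+1)$-coloring below Szegedy--Vishwanathan barrier, and applications to self-stabilization and to restricted-bandwidth models. \emph{PODC}, 2018.
\bibitem{BEK14} L.~Barenboim, M.~Elkin, F.~Kuhn. Distributed $(\Delta+1)$-coloring in linear (in $\Delta$) time. \emph{SIAM J. Comput.}, 2014.
\bibitem{Ber23} A.~Bernshteyn. Probabilistic constructions in continuous combinatorics and a bridge to distributed algorithms. \emph{Adv. Math.}, 2023.
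\bibitem{BFH16} S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela, J.~Uitto. A lower bound for the distributed Lov\'asz local lemma. \emph{STOC}, 2016.
\bibitem{BGR20} S.~Brandt, C.~Grunau, V.~Rozho\v{n}. Generalizing the sharp threshold phenomenon for the distributed complexity of the Lov\'asz local lemma. \emph{PODC}, 2020. arXiv:2006.04625.
\bibitem{BMU19} S.~Brandt, Y.~Maus, J.~Uitto. A sharp threshold phenomenon for the distributed complexity of the Lov\'asz local lemma. \emph{PODC}, 2019. arXiv:1908.06270.
\bibitem{CKP19} Y.-J.~Chang, T.~Kopelowitz, S.~Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM J. Comput.}, 2019.
\bibitem{CPS17} K.-M.~Chung, S.~Pettie, H.-H.~Su. Distributed algorithms for the Lov\'asz local lemma and graph coloring. \emph{Distributed Comput.}, 2017.
\bibitem{Dav23} P.~Davies. Improved distributed algorithms for the Lov\'asz local lemma and edge coloring. \emph{SODA}, 2023.
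\bibitem{EL75} P.~Erd\H{o}s, L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. \emph{Infinite and Finite Sets}, 1975.
\bibitem{FG17} M.~Fischer, M.~Ghaffari. Sublogarithmic distributed algorithms for Lov\'asz local lemma, and the complexity hierarchy. \emph{DISC}, 2017.
\bibitem{FGHMN26} M.~Flin, M.~Ghaffari, M.~M.~Halld\'orsson, Y.~Maus, A.~Nolin. LOCAL LLL in $\poly(\log\log n)$ rounds. arXiv:2610.17133, 2026.
\bibitem{FHK16} P.~Fraigniaud, M.~Heinrich, A.~Kosowski. Local conflict coloring. \emph{FOCS}, 2016.
\bibitem{GG24} M.~Ghaffari, C.~Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. \emph{FOCS}, 2024.
\bibitem{GHK18} M.~Ghaffari, D.~G.~Harris, F.~Kuhn. On derandomizing local distributed algorithms. \emph{FOCS}, 2018.
\bibitem{KS18} K.~Kawarabayashi, G.~Schwartzman. Adapting local sequential algorithms to the distributed setting. \emph{DISC}, 2018.
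\bibitem{KW82} D.~J.~Kleitman, K.~J.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 1982.
\bibitem{Kuhn09} F.~Kuhn. Weak graph colorings: distributed algorithms and applications. \emph{SPAA}, 2009.
\bibitem{Lin92} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 1992.
\bibitem{Maus21} Y.~Maus. Distributed graph coloring made easy. \emph{SPAA}, 2021.
\bibitem{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.}, 2008.
\bibitem{MT10} R.~A.~Moser, G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM}, 2010.
\bibitem{RT12} P.~Raghavendra, N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem{RG20} V.~Rozho\v{n}, M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. \emph{STOC}, 2020.
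\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
An event of conditional probability $0$ keeps this probability. We may therefore remove such nodes from $C$ and leave the numbers on their edges unchanged. For each remaining $v\in C$, property $P^*$ implies that all $\varphi_{vu}$ are positive. Let $Y_v(x)$ be the factor by which fixing $X=x$ multiplies the conditional probability of $\ev_v$, so that $\E\,Y_v(X)=1$.

Below, $u$ ranges over $C\setminus\{v\}$. It suffices to find a value $x$ and numbers $\psi_{vu}\ge0$ with $\psi_{vu}+\psi_{uv}\le2$ and
\[
\prod_u\psi_{vu}\ge Y_v(x)\prod_u\varphi_{vu}\qquad\text{for all }v\in C .
\]
If $|C|\le1$, this follows from $\E\,Y_v(X)=1$. So let $|C|\ge2$.

Consider the problem of maximizing $z$ subject to $\sum_u\ln(\alpha_{vu}/\varphi_{vu})\ge z$ for all $v\in C$, over the domain given by $\alpha_{vu}>0$ and $\alpha_{vu}+\alpha_{uv}\le2$. The point $(\alpha,z)=(\varphi,0)$ is feasible, and the feasible points with $z\ge0$ form a compact set. So there is an optimum, and it satisfies $\prod_u\alpha_{vu}\ge\prod_u\varphi_{vu}$ for all $v$.

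The program is convex and satisfies Slater's condition. Hence there are multipliers $\lambda_v\ge0$ with sum $1$ such that the optimal $\alpha$ maximizes $\sum_v\lambda_v\sum_u\ln\alpha_{vu}$ over the domain. Each pair $(\alpha_{vu},\alpha_{uv})$ thus maximizes $\lambda_v\ln\alpha_{vu}+\lambda_u\ln\alpha_{uv}$. If $\lambda_v>0=\lambda_u$, this expression has no maximizer with $\alpha_{uv}>0$. Therefore all multipliers are positive, and $\alpha_{vu}=2\lambda_v/(\lambda_u+\lambda_v)$.

By linearity of expectation there is a value $x$ with $\sum_v\lambda_v(Y_v(x)-1)\le0$. Give each node with $Y_v(x)>1$ the demand $\lambda_v(Y_v(x)-1)$, and each other node the supply $\lambda_v(1-Y_v(x))$. The total supply is at least the total demand, so all demands can be met by direct transfers from suppliers. Let $t_{vu}=-t_{uv}$ be the net amount that $v$ receives from $u$. For fixed $v$, the numbers $t_{vu}/\lambda_v$ are either all nonnegative or all in $[-1,0]$, and their sum is at least $Y_v(x)-1$. Define
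\[
\psi_{vu}=\alpha_{vu}\Big(1+\frac{t_{vu}}{\lambda_v}\Big)=\frac{2(\lambda_v+t_{vu})}{\lambda_u+\lambda_v}.
\]
Then $\psi_{vu}\ge0$ and $\psi_{vu}+\psi_{uv}=2$. Finally,
\[
\prod_u\psi_{vu}\ \ge\ \Big(1+\sum_u\frac{t_{vu}}{\lambda_v}\Big)\prod_u\alpha_{vu}\ \ge\ Y_v(x)\prod_u\varphi_{vu}. \qedhere
\]
\end{proof}

\end{document}
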